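\documentclass[preprint,11pt,a4paper,nopreprintline]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\biboptions{numbers,sort&compress}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture}{Complete $\boldsymbol{k}$-harmonic conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Hm}{\mathbf H}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\begin{frontmatter}

\title{The \texorpdfstring{$k$}{k}-harmonic conjecture for complete submanifolds}
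\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every properly immersed $k$-harmonic submanifold of Euclidean
space is minimal, for all $k\geq2$ and in every dimension and codimension.
This follows from an interior estimate whose rates are attained by the
incomplete counterexamples of Fu, Luo and Yang. Complete $k$-harmonic
submanifolds are shown to be minimal under a volume growth condition or a
lower bound for the scalar curvature, and complete $k$-harmonic surfaces in
$\R^3$ are shown to be minimal with no further hypothesis. In Hilbert space,
by contrast, we construct complete embedded nonminimal submanifolds of every
exact order $k\geq2$ and every dimension $n\geq2$.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Consider an isometric immersion $\psi:(M^n,g)\to\R^N$ of a connected manifold
without boundary, with second fundamental form $\II$ and mean curvature vector
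$\Hm$. With the convention $\Delta=-\diver\nabla$, one has $\Delta\psi=-n\Hm$.
Given $k\geq2$, one calls $\psi$ \emph{$k$-harmonic} when
\[
\Delta^k\psi=0,
\]
and says that it has \emph{exact order $k$} when in addition
$\Delta^{k-1}\psi\not\equiv0$.

For $k=2$, Chen \cite{Chen1991} conjectured that the only solutions are the
minimal submanifolds. This is now known for hypersurfaces; see Fu, Hong and
Yang \cite{FHY1} and the work of Abraham cited there. In higher codimension
the conjecture is open, and recent partial results appear in \cite{FHY2,DDW}.
Minimality is known under several global hypotheses. Akutagawa and Maeta
\cite{AM} treated proper immersions, Maeta \cite{Maeta2014} complete
submanifolds with Ricci curvature bounded below, and Luo \cite{Luo} complete
submanifolds of polynomial volume growth.

Maeta \cite{Maeta2012} extended Chen's conjecture to all $k$. Fu, Luo and Yang
\cite[Theorem~1.1]{FLY} have recently disproved this extension. They show that
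for $k\geq3$ and $n\geq3$ the hypersurface
\begin{equation}\label{eq:cones}
\bigl\{\bigl(x,z,\sqrt{(k-1)(2k-5)}\,|x|\bigr):
x\in\R^3\setminus\{0\},\ z\in\R^{n-3}\bigr\}\subset\R^{n+1}
\end{equation}
has exact order $k$. These examples are singular along $x=0$ and hence
incomplete. The same paper leaves open the case of surfaces in $\R^3$, and it
ends with the following problem.

\begin{conjecture}
A complete submanifold of $\R^N$ which is $k$-harmonic for some $k\geq2$ is
minimal.
\end{conjecture}

For $k\geq3$, the earlier results on this problem that we know of assume the
finiteness of several integrals of $\Hm$ and its derivatives \cite{MNU,NU}.
The difficulty is that $|\Hm|^2$ need no longer be subharmonic.

Our first theorem proves the conjecture for proper immersions. It also bounds
the rate at which a counterexample can degenerate.

\begin{theorem}\label{thm:proper}
Let $k\geq2$, let $\Omega\subset\R^N$ be open, and let $\psi:M^n\to\Omega$ be
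a $k$-harmonic immersion which is proper as a map into $\Omega$. Then
\begin{equation}\label{eq:interior}
|\Delta^j\psi|\leq\frac{C}{\dist(\psi,\R^N\setminus\Omega)^{2j-1}},
\qquad 1\leq j\leq k-1,
\end{equation}
where $C$ depends only on $n$ and $k$. In particular, every properly immersed
$k$-harmonic submanifold of $\R^N$ is minimal.
\end{theorem}

Take for $\Omega$ the complement of the singular set of \eqref{eq:cones}. By
the formulas in \cite[Section~2]{FLY}, the two sides of \eqref{eq:interior}
are then positive constant multiples of each other, for every $j$. So all the
exponents in \eqref{eq:interior} are optimal for $k,n\geq3$. Moreover, the
singular set in the theorem of Fu, Luo and Yang cannot be avoided by any other
proper construction, in any codimension. For example, an entire $k$-harmonic
graph is minimal.

The second theorem replaces properness by intrinsic conditions.

\begin{theorem}\label{thm:complete}
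Let $k,n\geq2$ and let $\psi:M^n\to\R^N$ be a complete $k$-harmonic immersion.
Write $r$ for the distance from a fixed point of $M$ and $B_r$ for the geodesic
balls about that point. Then $\psi$ is minimal if either
\begin{itemize}
\item[\rm(i)] $\displaystyle\int_1^\infty\frac{r\dd r}{\log(2+\vol(B_r))}=\infty$, or
\item[\rm(ii)] $\Scal\geq-C(1+r^2+|\Hm|^2)$ for some constant $C$.
\end{itemize}
\end{theorem}

Condition (i) is Grigor'yan's criterion for stochastic completeness
\cite{Grigoryan}. It allows $\vol(B_r)$ to grow like $\exp(Cr^2\log r)$. For
surfaces in $\R^3$, the third theorem proves the complete conjecture in full.

\begin{theorem}\label{thm:surface}
For every $k\geq2$, a complete $k$-harmonic surface in $\R^3$ is minimal. More
precisely, there is a constant $C_k$ such that every nonminimal $k$-harmonic
immersion $\psi:M^2\to\R^3$ satisfies $|\II|(x)\leq C_k/r$ whenever the closed
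geodesic ball of radius $r$ about $x$ is compact.
\end{theorem}

Finally, we turn to counterexamples. If infinite codimension is allowed, the
existence theorem of \cite{FLY} holds with complete examples, and also for
$k=2$ and for $n=2$.

\begin{theorem}\label{thm:hilbert}
Let $k\geq2$, $n\geq2$ and $\sigma>0$. There is a complete real-analytic
embedded $n$-dimensional submanifold of the Hilbert space $\ell^2$ which has
exact order $k$, on which $\Delta^{k-1}\psi$ has no zeros, and which satisfies
\[
\log\vol(B_r)\leq C(1+r)^{2+\sigma}.
\]
For $n=2$ it can be taken to be a bounded disk.
\end{theorem}

\begin{remark}
The proofs of Theorem~\ref{thm:proper} and Theorem~\ref{thm:complete}(i) apply
without change to immersions in $\ell^2$, when proper is taken to mean that
closed balls contained in $\Omega$ have compact preimages. In that setting,
Theorem~\ref{thm:hilbert} shows that the exponent $2$ in the growth
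$\exp(Cr^2)$ is optimal. It also shows that any proof of the complete
conjecture, or of Chen's conjecture, must use the finiteness of the
codimension.

Theorem~\ref{thm:hilbert} does not disprove either conjecture in $\R^N$. We do
not settle the complete conjecture for nonproper immersions with
$(n,N)\neq(2,3)$ that violate both (i) and (ii). Nor do we decide whether an
incomplete surface in $\R^3$ can have exact order $k\geq3$.
\end{remark}

The common tool for the first three theorems is a single function $W$ which
controls all the iterates $\Delta^j\psi$ and satisfies an inequality of
Keller--Osserman type. It is defined through the Laplace transform in $t$ of
$|e^{-t\Delta}\Hm|^2$, where the exponential is a finite sum. The underlying
quadratic form is the one used for high-gain observers in control theory
\cite{GHO}. Once $W$ is available, we use the cutoff argument of \cite{AM},
integral estimates in the spirit of \cite{PRS}, and the uniqueness argument of
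\cite[Section~9]{Grigoryan}. For surfaces, we continue the immersion
holomorphically in the manner of Vekua \cite{Vekua}, and we find an obstruction
at the complex points where the metric degenerates. The examples in $\ell^2$
modify Calabi's power series embeddings \cite{Calabi}.

Section~\ref{sec:proper} constructs $W$ and proves Theorem~\ref{thm:proper}.
Sections~\ref{sec:complete} and~\ref{sec:surface} contain the proofs of
Theorems~\ref{thm:complete} and~\ref{thm:surface}. The examples of
Theorem~\ref{thm:hilbert} occupy Section~\ref{sec:examples}.

\section{Proof of Theorem~\ref{thm:proper}}\label{sec:proper}

From now on we write
\[
L=-\Delta,\qquad m=k-1,\qquad v_j=L^j\psi .
\]
Thus $v_1=n\Hm$, and $\psi$ is $k$-harmonic when $v_{m+1}=0$. The divergence
of the identity $\langle v_1,\mathrm d\psi\rangle=0$ is
$\langle\mathrm dv_1,\mathrm d\psi\rangle=-|v_1|^2$. Since
$|\mathrm d\psi|^2=n$, it follows that
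\begin{equation}\label{eq:gradH}
|\mathrm dv_1|^2\geq\frac1n|v_1|^4 .
\end{equation}

We need some elementary bounds for polynomials.

\begin{lemma}\label{lem:poly}
There is a constant $a=a(k)\geq1$ with the following property. Let $q(t)$ be a
vector-valued polynomial of degree less than $m$, let $\mu>0$, and put
$I_l=\int_0^\infty t^le^{-\mu t}|q(t)|^2\dd t$. Then
\[
\mu I_1\leq aI_0,\qquad \mu I_2\leq aI_1,\qquad
|q^{(j)}(0)|^2\leq a\mu^{2j+1}I_0\quad(0\leq j<m).
\]
\end{lemma}

\begin{proof}
By rescaling $t$ and summing over components, we may assume that $\mu=1$ and
that $q$ is scalar. Then $I_0,I_1,I_2$ are positive definite quadratic forms on
a space of dimension $m$, and each of them dominates every quadratic form on
that space up to a constant.
\end{proof}

For a $k$-harmonic immersion, define
\[
P(x,t)=\sum_{j=0}^{m-1}\frac{t^j}{j!}\,v_{j+1}(x),
\qquad
\Psi(x,\mu)=\int_0^\infty e^{-\mu t}|P(x,t)|^2\dd t .
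\]
Then $\partial_tP=LP$ and $P(\cdot,0)=v_1$. The function $\Psi$ is a polynomial
in $1/\mu$ without constant term, and its coefficients are smooth on $M$. We
also put
\[
G(x,\mu)=\int_0^\infty e^{-\mu t}|\mathrm dP(x,t)|^2\dd t,
\qquad \theta=\frac{na}4,
\]
where $\mathrm d$ is the differential in $x$. Below, $I_1$ and $I_2$ refer to
$q=P(x,\cdot)$, so that $\Psi_\mu=-I_1$ and $\Psi_{\mu\mu}=I_2$.

\begin{lemma}\label{lem:Psi}
For each fixed $\mu>0$,
\begin{equation}\label{eq:Psi}
L\Psi\geq G+\mu(\Psi-\theta).
\end{equation}
\end{lemma}

\begin{proof}
We have $L|P|^2=2|\mathrm dP|^2+\partial_t|P|^2$. Integration by parts in $t$
gives
\[
L\Psi=2G+\mu\Psi-|v_1|^2 .
\]
Apply Lemma~\ref{lem:poly} to $q=\mathrm dP(x,\cdot)$ and use \eqref{eq:gradH}.
We obtain
\[
G-|v_1|^2\geq\frac{|v_1|^4}{na\mu}-|v_1|^2\geq-\frac{na\mu}4=-\mu\theta .
\qedhere
\]
\end{proof}

If $P(x,\cdot)\neq0$, then $\Psi(x,\mu)$ decreases strictly from $\infty$ to
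$0$ as $\mu$ runs through $(0,\infty)$. In this case we define $W(x)>0$ by
\begin{equation}\label{eq:Wdef}
\Psi(x,W(x))=2\theta .
\end{equation}
If $P(x,\cdot)=0$, we put $W(x)=0$. Under a dilation $\psi\mapsto c\psi$, the
function $\Psi(x,\mu)$ becomes $\Psi(x,c^2\mu)$. Hence $W$ becomes $c^{-2}W$,
so it scales like $|\II|^2$.

\begin{proposition}\label{prop:W}
The function $W$ is continuous on $M$ and satisfies
\begin{equation}\label{eq:vW}
|v_j|^2\leq2a\theta\,W^{2j-1},\qquad1\leq j\leq m .
\end{equation}
On the open set $\{W>0\}$ it is smooth, and
\begin{equation}\label{eq:KO}
LW\geq\frac{W^2}{2a}-3a\frac{|\nabla W|^2}{W}.
\end{equation}
\end{proposition}

\begin{proof}
For $\mu>0$, the sets $\{W>\mu\}$ and $\{W<\mu\}$ are the open sets
$\{\Psi(\cdot,\mu)>2\theta\}$ and $\{\Psi(\cdot,\mu)<2\theta\}$. Thus $W$ is
continuous. It is smooth on $\{W>0\}$ by the implicit function theorem, and
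\eqref{eq:vW} is the last inequality of Lemma~\ref{lem:poly} with $\mu=W$.

Applying $L$ to \eqref{eq:Wdef}, we find
\[
I_1\,LW=L\Psi+2\langle\nabla\Psi_\mu,\nabla W\rangle+I_2|\nabla W|^2 .
\]
Here the derivatives of $\Psi$ are taken at fixed $\mu$ and then evaluated at
$\mu=W$. The Cauchy--Schwarz inequality gives
$|\nabla\Psi_\mu|\leq2\sqrt{I_2G}$, and therefore
\[
2\langle\nabla\Psi_\mu,\nabla W\rangle\geq-G-4I_2|\nabla W|^2 .
\]
Together with \eqref{eq:Psi}, this yields
\[
I_1\,LW\geq\theta W-3I_2|\nabla W|^2 .
\]
By Lemma~\ref{lem:poly}, $I_1\leq2a\theta/W$ and $I_2\leq aI_1/W$. Division by
$I_1$ proves \eqref{eq:KO}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:proper}]
Fix $x_0\in M$ and $0<r<\dist(\psi(x_0),\R^N\setminus\Omega)$. Put
\[
\phi=r^2-|\psi-\psi(x_0)|^2,\qquad f=\phi^2W .
\]
The set $\{\phi\geq0\}$ is compact by properness. On this set,
\eqref{eq:vW} gives
\[
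|\nabla\phi|\leq2r,\qquad
L\phi=-2n-2\langle\psi-\psi(x_0),v_1\rangle\geq-2n-Cr\sqrt W,
\]
where $C$ denotes constants depending only on $n$ and $k$.

Suppose that the maximum of $f$ on $\{\phi\geq0\}$ is positive. At a maximum
point we have $\phi>0$, $W>0$ and $\nabla W/W=-2\nabla\phi/\phi$. By
\eqref{eq:KO},
\[
0\geq L\log f\geq\frac W{2a}-(12a+6)\frac{|\nabla\phi|^2}{\phi^2}
+2\frac{L\phi}\phi
\]
at that point. Multiplication by $\phi^2$ gives $f\leq C(r^2+r\sqrt f)$. So in
all cases $\max f\leq Cr^2$, and hence
\[
W(x_0)\leq Cr^{-2}.
\]
Now \eqref{eq:interior} follows from \eqref{eq:vW}. When $\Omega=\R^N$, we let
$r\to\infty$ and obtain $\Hm=0$.
\end{proof}

\section{Volume growth and scalar curvature}\label{sec:complete}

The proof under condition (i) has two steps. We first bound an integral of a
power of $W$ by the volume. We then regard $1/\mu$ as a time variable, which
turns \eqref{eq:Psi} into a parabolic inequality.

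\begin{proof}[Proof of Theorem~\ref{thm:complete}(i)]
Fix $p\geq\max\{3a+1,2m-1\}$. By \eqref{eq:KO}, we have $LW^p\geq W^{p+1}$ on
$\{W>0\}$. The function $Z=(W^p-1)_+$ is locally Lipschitz. For a compactly
supported Lipschitz function $\eta$, integration by parts gives
\[
\int\eta^2Z^{2+1/p}\leq\int\eta^2Z\,LW^p\leq\int Z^2|\nabla\eta|^2 .
\]
Let $R\geq1$. Choose $0\leq\chi\leq1$ with $\chi=1$ on $B_R$, $\chi=0$ outside
$B_{2R}$ and $|\nabla\chi|\leq1$. With $\eta=\chi^{2p+1}$ and
$Y=\chi^2Z^{1/p}$, the last inequality yields
$\int Y^{2p+1}\leq(2p+1)^2\int Y^{2p}$. By H\"older's inequality,
\begin{equation}\label{eq:Lp}
\int_{B_R}Z^2\leq\int Y^{2p}\leq(2p+1)^{4p}\vol(B_{2R}).
\end{equation}

Now fix $T>0$. For $0<\tau\leq T$, put $\mu=2a/\tau$ and
\[
u(x,\tau)=\bigl(\Psi(x,\mu)-2\theta\bigr)_+,\qquad u(x,0)=0 .
\]
The function $u$ is locally Lipschitz on $M\times[0,T]$. Where $u>0$,
Lemmas~\ref{lem:poly} and~\ref{lem:Psi} give
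\begin{equation}\label{eq:heat}
\partial_\tau u=\frac{\mu^2}{2a}I_1\leq\frac\mu2\Psi
\leq\mu(\Psi-\theta)\leq L\Psi=Lu .
\end{equation}
By \eqref{eq:vW}, $u$ is bounded by a constant times $1+Z$. So \eqref{eq:Lp}
provides a constant $C_T>0$ such that
\[
\int_{B_R}u(\cdot,\tau)^2\leq e^{f(R)},\qquad
f(R)=C_T+\log(2+\vol(B_{2R})),
\]
for $R\geq1$ and $0\leq\tau\leq T$.

It remains to apply Grigor'yan's uniqueness argument, which we reproduce
because $u$ is only a subsolution. Let $0\leq s<s'\leq T$. For
$s\leq\tau\leq s'$, set
\[
\zeta(x,\tau)=-\frac{\dist(x,B_R)^2}{4(2s'-s-\tau)},
\]
so that $\partial_\tau\zeta+|\nabla\zeta|^2\leq0$. Choose $0\leq\eta\leq1$ with
$\eta=1$ on $B_{3R/2}$, $\eta=0$ outside $B_{2R}$ and $|\nabla\eta|\leq2/R$.
Multiply \eqref{eq:heat} by $2u\eta^2e^\zeta$ and integrate by parts. This
gives
\[
\frac{\mathrm d}{\mathrm d\tau}\int u^2\eta^2e^\zeta
\leq4\int u^2|\nabla\eta|^2e^\zeta
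\leq\frac{16}{R^2}\exp\Bigl(f(2R)-\frac{R^2}{32(s'-s)}\Bigr).
\]
Therefore
\begin{equation}\label{eq:step}
\int_{B_R}u(\cdot,s')^2\leq\int_{B_{2R}}u(\cdot,s)^2+\frac{16T}{R^2}
\qquad\text{if}\quad s'-s\leq\frac{R^2}{32f(2R)} .
\end{equation}
Put $R_i=2^iR$. Condition (i) implies $\sum_iR_i^2/f(2R_i)=\infty$. Hence
finitely many applications of \eqref{eq:step}, with the radii $R_0,R_1,\ldots$,
lead from time $T$ to time $0$. They give
$\int_{B_R}u(\cdot,T)^2\leq32T/R^2$.

Letting $R\to\infty$, we obtain $u(\cdot,T)=0$. Since $T$ is arbitrary,
$\Psi\leq2\theta$ for all $\mu>0$. This forces $P=0$, and so $\Hm=0$.
\end{proof}

The next lemma says that a $k$-harmonic submanifold is close to a minimal one
at the scale of concentrated curvature. Put
\[
\kappa=|\II|^2+W .
\]

\begin{lemma}\label{lem:blowup}
Let $\psi_i:M_i^n\to\R^N$ be $k$-harmonic immersions. Suppose that the closed
geodesic balls $\overline B_{r_i}(x_i)\subset M_i$ are compact and that
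$r_i^2\kappa(x_i)\to\infty$. Then there are points $y_i\in B_{r_i}(x_i)$ with
$\kappa(y_i)\geq\kappa(x_i)$ such that a subsequence of the immersions
\[
\sqrt{\kappa(y_i)}\,\bigl(\psi_i-\psi_i(y_i)\bigr),
\]
based at $y_i$, converges smoothly in the pointed sense to a complete minimal
immersion with $|\II|=1$ at the base point.
\end{lemma}

\begin{proof}
Let $y_i$ maximize $(r_i-\dist(x_i,\cdot))^2\kappa$ on
$\overline B_{r_i}(x_i)$, and put $s_i=r_i-\dist(x_i,y_i)$. Then
$\kappa(y_i)\geq\kappa(x_i)$, $s_i^2\kappa(y_i)\to\infty$, and
$\kappa\leq4\kappa(y_i)$ on $B_{s_i/2}(y_i)$. After rescaling, $\kappa(y_i)=1$
and $\kappa\leq4$ on balls whose radii tend to infinity. By \eqref{eq:vW},
the maps $v_1,\ldots,v_m$ are uniformly bounded on these balls.

Since $|\II|\leq2$, the immersions are locally graphs over tangent balls of a
fixed size, with uniform $C^{1,1}$ bounds. In graph coordinates
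$x^1,\ldots,x^n$, the equations $Lv_j=v_{j+1}$ read
\[
g^{bc}\partial_b\partial_cv_j+v_1^c\,\partial_cv_j=v_{j+1},
\qquad0\leq j\leq m,
\]
where $v_1^c=Lx^c$ is a component of $v_1$. The $g^{bc}$ are uniformly
Lipschitz. Interior $W^{2,p}$ estimates, followed by Schauder estimates, bound
all derivatives of the graphs.

The graphs also bound the injectivity radius from below. The pointed
Cheeger--Gromov and Arzel\`a--Ascoli theorems now give a complete $k$-harmonic
limit with $|\II|\leq2$. Its Ricci curvature is bounded below, so its volume
grows at most exponentially. By Theorem~\ref{thm:complete}(i), the limit is
minimal. Hence $v_j(y_i)\to0$ for $j\geq1$, and so $W(y_i)\to0$. Since
$\kappa(y_i)=1$, we conclude that $|\II|(y_i)\to1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}(ii)]
We claim that $\kappa/(1+r^2)$ is bounded. Otherwise it tends to infinity along
a sequence $x_i$, and Lemma~\ref{lem:blowup} applies with $r_i=1$. By the Gauss
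equation $\Scal=n^2|\Hm|^2-|\II|^2$, the resulting points $y_i$ satisfy
\[
\frac{\Scal}{\kappa}(y_i)\to-1,\qquad
\frac{1+r^2+|\Hm|^2}{\kappa}(y_i)\to0 .
\]
This contradicts (ii) and proves the claim.

It follows that the Ricci curvature is bounded below by $-C'(1+r^2)$. Volume
comparison gives $\log\vol(B_r)\leq C''(1+r^2)$, so condition (i) holds.
\end{proof}

\section{Complete surfaces in \texorpdfstring{$\R^3$}{R3}}\label{sec:surface}

In view of Lemma~\ref{lem:blowup}, we have to show that nonminimal $k$-harmonic
surfaces cannot converge to a complete nonflat minimal surface. Extend
$\langle\cdot,\cdot\rangle$ complex bilinearly to $\C^3$. In a conformal
coordinate $z$, and with $w=\bar z$, the maps $V_j=v_j$ satisfy
\begin{equation}\label{eq:system}
\begin{gathered}
\partial_z\partial_wV_j=\rho V_{j+1}\quad(0\leq j\leq m),\qquad V_{m+1}=0,
\qquad\rho=\tfrac12\langle\partial_zV_0,\partial_wV_0\rangle,\\
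\langle\partial_zV_0,\partial_zV_0\rangle
=\langle\partial_wV_0,\partial_wV_0\rangle=0 .
\end{gathered}
\end{equation}
We shall treat $z$ and $w$ as independent complex variables. Put
\[
e(c)=\bigl(1-c^2,\ \ii(1+c^2),\ 2c\bigr),
\qquad\text{so that}\qquad
\langle e(c),e(c')\rangle=-2(c-c')^2 .
\]
A null vector $X$ with $X_1-\ii X_2\neq0$ equals $\alpha e(c)$, where
$\alpha=(X_1-\ii X_2)/2$ and $c=X_3/(X_1-\ii X_2)$.

The first lemma is the obstruction at a zero of $\rho$.

\begin{lemma}\label{lem:obstruction}
Let $V_0,\ldots,V_m$ be a holomorphic solution of \eqref{eq:system} on a
connected open set $U\subset\C^2$. Suppose that
\[
\partial_zV_0=\alpha_1e(\sigma_1),\qquad\partial_wV_0=\alpha_2e(\sigma_2),
\]
where $\alpha_i,\sigma_i$ are holomorphic and
$\alpha_1,\alpha_2,\partial_z\sigma_1,\partial_w\sigma_2$ have no zeros. If
$\sigma_1=\sigma_2$ at some point of $U$, then $V_1\equiv0$.
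\end{lemma}

\begin{proof}
Put $\delta=\sigma_1-\sigma_2$ and $\Gamma=\{\delta=0\}$. Then
$\rho=-\alpha_1\alpha_2\delta^2$, so $\partial_z\partial_wV_0=0$ on $\Gamma$.
The vectors $e(c)$ and $e'(c)$ are linearly independent. Hence
$\partial_w\sigma_1=\partial_z\sigma_2=0$ on $\Gamma$. In particular,
$\mathrm d\delta\neq0$ there, and $\Gamma$ is a smooth curve.

Differentiating the last line of \eqref{eq:system} gives
$\rho\langle V_1,e(\sigma_i)\rangle=0$ for $i=1,2$. Off $\Gamma$, the quadratic
polynomial $c\mapsto\langle V_1,e(c)\rangle$ therefore has the two distinct
roots $\sigma_1,\sigma_2$. By continuity,
\begin{equation}\label{eq:factor}
\langle V_1,e(c)\rangle=\eta\,(c-\sigma_1)(c-\sigma_2)
\end{equation}
on $U$, where $\eta=\langle V_1,(-1,\ii,0)\rangle$. The vectors $e(c)$ span
$\C^3$, so it suffices to show that $\eta\equiv0$.

Suppose not. Near a generic point of $\Gamma$ we can write
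$\eta=\delta^l\eta_0$, where $l\geq0$ is an integer and $\eta_0$ has no zeros.
Fix such a point, and let $c$ be the common value of $\sigma_1$ and $\sigma_2$
there. Separate affine changes of $z$ and of $w$ preserve \eqref{eq:system}.
We may thus assume that the point is the origin and that
\[
\sigma_1-c=z+O(|z|^2+|w|^2),\qquad\sigma_2-c=w+O(|z|^2+|w|^2).
\]
The functions $f_j=\langle V_{j+1},e(c)\rangle$ satisfy
\begin{equation}\label{eq:chain}
\partial_z\partial_wf_j=\rho f_{j+1}\quad(0\leq j<m),\qquad f_m=0 .
\end{equation}

Put $\xi=z-w$ and $y=z+w$, so that $4zw=y^2-\xi^2$ and
$\partial_z\partial_w=\partial_y^2-\partial_\xi^2$. By the initial form of a
nonzero holomorphic germ we mean its lowest homogeneous Taylor term. Up to
nonzero constants, the initial form of $\rho$ is $\xi^2$, and by
\eqref{eq:factor} that of $f_0$ is
\[
F=\xi^{l+2}-y^2\xi^l .
\]
Let $S=\xi^{-2}(\partial_\xi^2-\partial_y^2)$. If $f_j$ has initial form $F_j$
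and $SF_j\neq0$, then \eqref{eq:chain} shows that $f_{j+1}\neq0$, with initial
form a nonzero multiple of $SF_j$. Since $f_m=0$, we must have $S^jF=0$ for
some $j\leq m$.

On the other hand, with $s=l-4j$, induction gives
\[
S^jF=A_j\xi^{s+2}-B_jy^2\xi^s,
\]
where $A_0=B_0=1$ and
\[
A_{j+1}=(s+2)(s+1)A_j+2B_j,\qquad B_{j+1}=s(s-1)B_j .
\]
A product of two consecutive integers is nonnegative, so $A_j,B_j\geq0$. If
$B_j>0$, then $A_{j+1}>0$. If $B_j=0$, then $l-4i\in\{0,1\}$ for some $i<j$.
In that case $s\equiv0$ or $1\pmod4$, so $(s+2)(s+1)>0$, and $A_j>0$ again
implies $A_{j+1}>0$. Thus $A_j>0$ for all $j$, a contradiction.
\end{proof}

The second lemma continues a nearly minimal solution from the unit disk $\D$ to
the whole bidisk.

\begin{lemma}\label{lem:extension}
Let $\psi_i:\overline\D\to\R^3$ be conformal $k$-harmonic immersions converging
smoothly to a conformal minimal immersion $\psi_\infty=\phi+\bar\phi$, with
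$\phi$ holomorphic. For large $i$, there is a holomorphic solution
$V_0,\ldots,V_m$ of \eqref{eq:system} on $\D\times\D$ whose restriction to
$\{w=\bar z\}$ consists of the maps $v_0,\ldots,v_m$ of $\psi_i$. As
$i\to\infty$, the maps $V_0$ converge uniformly to
\[
V_\infty(z,w)=\phi(z)+\overline{\phi(\bar w)} .
\]
\end{lemma}

\begin{proof}
For $l=0,1$, let $\mathcal A_l$ be the Banach space of series
$\sum c_{pq}z^pw^q$ with finite norm $\sum(1+p+q)^l|c_{pq}|$. We use the same
notation for $\C^3$-valued series. The space $\mathcal A_0$ is a Banach
algebra, and $\partial_z,\partial_w:\mathcal A_1\to\mathcal A_0$ are bounded.
Restriction to $w=\bar z$ is a bounded map $\mathcal A_l\to C^l(\overline\D)$.

Let $\mathcal G:C^0(\overline\D)\to C^1(\overline\D)$ be the bounded operator
which inverts $\partial_z\partial_{\bar z}$ with zero boundary values. Put
$\pi_l=z^l$ for $l\geq0$ and $\pi_l=w^{-l}$ for $l<0$. The formula
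\[
\mathcal G(z^pw^q)=\frac{z^{p+1}w^{q+1}-\pi_{p-q}}{(p+1)(q+1)}
\]
defines an operator $\mathcal A_0\to\mathcal A_1$ of norm at most $4$, which
agrees with $\mathcal G$ after restriction.

Let $h_j$ be the harmonic extension of $v_j|_{\partial\D}$, written as a series
in the $\pi_l$. The boundary values converge smoothly as $i\to\infty$. Hence,
in $\mathcal A_1$,
\begin{equation}\label{eq:hsmall}
h_0\to V_\infty,\qquad h_j\to0\quad(1\leq j\leq m).
\end{equation}
For $f$ in $\mathcal A_1$ or in $C^1(\overline\D,\C^3)$, define
\[
\mathcal G_fu=\mathcal G\bigl(\tfrac12\langle\partial_zf,\partial_wf\rangle u\bigr),
\qquad
\mathcal T(f)=h_0+\sum_{j=1}^m\mathcal G_f^{\,j}h_j,
\]
where $\partial_w$ means $\partial_{\bar z}$ in the second case. Since
$v_j=h_j+\mathcal G_{\psi_i}v_{j+1}$, the map $\psi_i$ is a fixed point of
$\mathcal T$ in $C^1$.

By \eqref{eq:hsmall}, the map $\mathcal T-h_0$ and its Lipschitz constant tend
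to zero uniformly on bounded subsets of either space. For large $i$, the
contraction principle gives a fixed point $V_0\in\mathcal A_1$, and
$V_0\to V_\infty$. The restriction of $V_0$ and the map $\psi_i$ are fixed
points of $\mathcal T$ in a bounded subset of $C^1$ that does not depend on
$i$. They therefore coincide for large $i$.

Finally, $V_j=\sum_{l=j}^m\mathcal G_{V_0}^{\,l-j}h_l$ restricts to $v_j$. The
equations \eqref{eq:system} hold on $\{w=\bar z\}$, and hence on $\D\times\D$
by the identity theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surface}]
It is enough to prove the curvature estimate, because a complete nonminimal
surface would then have $\II=0$. Suppose that the estimate fails.
Lemma~\ref{lem:blowup} then gives nonminimal $k$-harmonic surfaces $\psi_i$
converging to a complete nonflat minimal surface $\psi_\infty$. We pass to the
universal cover $\Sigma$ of the limit, which is conformally a disk or a plane,
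and pull back the $\psi_i$ to compact subsets of $\Sigma$.

By Osserman's theorem \cite{Osserman}, the Gauss map $\nu$ of a complete
nonflat minimal surface in $\R^3$ has dense image. The set $\Sigma'$ where the
Gauss curvature is nonzero is open and dense, and $\nu$ is a local
diffeomorphism on it. Thus $\nu(\Sigma')$ is open and dense in the sphere, so
it meets its antipodal image. Choose $p,q\in\Sigma'$ with $\nu(p)=-\nu(q)$.
Choose also a global conformal coordinate $z$ on $\Sigma$ such that
$p,q\in\D$ and $\Sigma$ contains a closed disk $D'$ about $0$ of radius greater
than one.

The induced metrics $g_i$ converge smoothly on $D'$. Take the $g_i$-harmonic
function on $D'$ with boundary values $\operatorname{Re}z$, together with its
conjugate vanishing at $0$. By Schauder estimates, these form conformal
coordinates for $g_i$ which converge smoothly to $z$. After reparametrization,
Lemma~\ref{lem:extension} therefore applies to the $\psi_i$.

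The tangent planes of $\psi_\infty$ at $p$ and $q$ are parallel and oppositely
oriented. Hence the null vectors
\[
\partial_zV_\infty(p,\bar q)=\phi'(p),\qquad
\partial_wV_\infty(p,\bar q)=\overline{\phi'(q)}
\]
are proportional. After a rotation of $\R^3$, both are multiples of $e(c)$ for
some $c\in\C$. Near $(p,\bar q)$ we may thus write
\[
\partial_zV_\infty=\alpha_1(z)e(\sigma_1(z)),\qquad
\partial_wV_\infty=\alpha_2(w)e(\sigma_2(w)),\qquad
\sigma_1(p)=\sigma_2(\bar q).
\]
The functions $\sigma_1(z)$ and $\sigma_2(\bar z)$ are stereographic
projections of $\nu$ and $-\nu$. Since $p,q\in\Sigma'$, we have
$\sigma_1'(p)\neq0$ and $\sigma_2'(\bar q)\neq0$.

On a small fixed bidisk $U$ about $(p,\bar q)$, the functions
$\alpha_1,\alpha_2,\sigma_1,\sigma_2$ attached to $\psi_i$ converge to these
ones together with their derivatives. By Hurwitz's theorem on the line
$w=\bar q$, the function $\sigma_1-\sigma_2$ attached to $\psi_i$ has a zero in
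$U$ for large $i$. Lemma~\ref{lem:obstruction} gives $V_1=0$ on $U$, and hence
on $\D\times\D$.

So $\mathbf v=(v_1,\ldots,v_m)$ vanishes on an open subset of $M_i$. Since
$|L\mathbf v|\leq|\mathbf v|$ and $M_i$ is connected, Aronszajn's unique
continuation theorem \cite{Aronszajn} shows that $\mathbf v\equiv0$. This
contradicts the nonminimality of $\psi_i$.
\end{proof}

\section{Examples in infinite codimension}\label{sec:examples}

We fix a complete rotationally symmetric metric on $\D$ and then construct the
embedding. Biharmonic coordinates are used to make it conformal, and harmonic
coordinates to adjust the conformal factor.

Let $1<\beta<2$, and put
\[
\lambda_j=\frac1{(j+1)\log^\beta(j+2)},\qquad
\Lambda_s(x)=\sum_{j\geq0}(j+1)^s\lambda_jx^j\quad(s=0,1,2).
\]
Write $z=e^{t+\ii\vartheta}$, $x=|z|^2$ and $\rho=\Lambda_2(x)$. The metric and
its Laplacian are
\begin{equation}\label{eq:metric}
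g=4\rho\,|\mathrm dz|^2=4x\rho\,(\mathrm dt^2+\mathrm d\vartheta^2),
\qquad
L=\frac1\rho\,\partial_z\partial_{\bar z}
=\frac{\partial_t^2+\partial_\vartheta^2}{4x\rho}.
\end{equation}

\begin{lemma}\label{lem:metric}
The metric $g$ is complete, and $\log\vol(B_r)\leq C(1+r)^{2/(2-\beta)}$.
\end{lemma}

\begin{proof}
Put $h=\log\frac2{1-x}$. For $x\geq1/2$, the terms with $j\leq1/(1-x)$ give
$\rho\geq c(1-x)^{-2}h^{-\beta}$, where $c>0$. The distance from the origin is
therefore at least $c'h^{1-\beta/2}-C$, which tends to infinity as $x\to1$. On
the other hand, $\rho\leq C(1-x)^{-2}$, so the disk $\{|z|^2<x\}$ has area at
most $Ce^h$.
\end{proof}

For power series in $x$, write $f\preceq f'$ if each coefficient of $f$ is
bounded in absolute value by the corresponding coefficient of $f'$. The
sequence $\lambda_j$ is decreasing and summable, and
$\lambda_{\lfloor j/2\rfloor}\leq C\lambda_j$. Hence
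$\sum_{i=0}^j\lambda_i\lambda_{j-i}\leq C\lambda_j$. Since
$\partial_t=2x\partial_x$ on functions of $x$, we obtain
\begin{equation}\label{eq:majorants}
1\preceq C\Lambda_0,\qquad\Lambda_s\Lambda_0\preceq C\Lambda_s,\qquad
\partial_t\Lambda_0\preceq2\Lambda_1 .
\end{equation}
For an integer $l\geq0$ and a power series $f$, define
\[
J_lf=\sum_{j\geq0}\frac{(\rho f)_j}{(j+1)(j+1+l)}\,x^{j+1},
\]
where $(\rho f)_j$ is the coefficient of $x^j$ in $\rho f$. Then
\begin{equation}\label{eq:inverse}
L(z^lJ_lf)=z^lf,\qquad\text{and}\qquad
J_lf\preceq C\Lambda_0\quad\text{if }f\preceq\Lambda_0,
\end{equation}
with $C$ independent of $l$. The second assertion follows from
$\rho f\preceq C\Lambda_2$ and $\lambda_j\leq C\lambda_{j+1}$.

\begin{proof}[Proof of Theorem~\ref{thm:hilbert}]
Choose $\beta$ so that $2/(2-\beta)\leq2+\sigma$. We first take $n=2$. Put
\[
F=J_0^{k-1}1,\qquad\Gamma_l=J_l1,\qquad q_l=\sqrt{\varepsilon\lambda_l}
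\qquad(l\geq1),
\]
where $\varepsilon>0$ will be small. Constants below do not depend on
$\varepsilon$ or $l$. By \eqref{eq:inverse}, the series $F$,
$LF=J_0^{k-2}1$ and $\Gamma_l$ are all $\preceq C\Lambda_0$.

Define real numbers $p_l$ by comparing coefficients in
\begin{equation}\label{eq:p}
\sum_{l\geq1}lp_lq_lx^l=-\varepsilon(LF)\,\partial_tF
-\sum_{l\geq1}q_l^2x^l\bigl(l\Gamma_l+\partial_t\Gamma_l\bigr).
\end{equation}
The right-hand side has no constant term, and it is
$\preceq C\varepsilon\Lambda_1$ by \eqref{eq:majorants}. Thus
$|p_l|\leq C\sqrt{\varepsilon\lambda_l}$. The series $\Phi_l=p_l+q_l\Gamma_l$
consequently satisfy
\[
\Phi_l\preceq C\sqrt{\varepsilon\lambda_l}\,\Lambda_0,\qquad
\sum_{l\geq1}l^2x^l\Phi_l^2\preceq C\varepsilon\Lambda_2 .
\]
For $l\geq1$, the coefficient of $x^l$ in $4x\rho$ is $4l^2\lambda_{l-1}$,
which is at least $(l+1)^2\lambda_l$. So for small $\varepsilon$ there are
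numbers $0<\alpha_l\leq C\sqrt{\lambda_l}$ such that
\begin{equation}\label{eq:alpha}
\sum_{l\geq1}l^2\alpha_l^2x^l+\sum_{l\geq1}l^2x^l\Phi_l^2=4x\rho .
\end{equation}

Now define a map into the real Hilbert space
$\R\oplus\ell^2(\C)\oplus\ell^2(\C)\cong\ell^2$ by
\[
\psi=\Bigl(\sqrt\varepsilon\,F,\ (\alpha_lz^l)_{l\geq1},\
(z^l\Phi_l)_{l\geq1}\Bigr).
\]
The coefficient bounds show that $\psi$ is real analytic on $\D$. It is bounded
because $\sum\lambda_l<\infty$. It is an embedding because $\alpha_1z$ is one
of its components. By \eqref{eq:inverse},
\[
L\psi=\bigl(\sqrt\varepsilon\,LF,\ 0,\ (q_lz^l)_{l\geq1}\bigr).
\]
Hence $L^k\psi=0$, while the first component of $L^{k-1}\psi$ is the nonzero
constant $\sqrt\varepsilon$.

It remains to check that $\psi$ induces the metric $g$. Each component of
$\psi$ is a real radial function times some $e^{\ii l\vartheta}$, so
$\langle\psi_t,\psi_\vartheta\rangle=0$. Equation~\eqref{eq:alpha} states that
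$|\psi_\vartheta|^2=4x\rho$, and equation~\eqref{eq:p} states that
$\langle L\psi,\psi_t\rangle=0$. Therefore
\[
\partial_t\bigl(|\psi_t|^2-|\psi_\vartheta|^2\bigr)
=2\langle\psi_{tt}+\psi_{\vartheta\vartheta},\psi_t\rangle
=8x\rho\,\langle L\psi,\psi_t\rangle=0 .
\]
Both $\psi_t$ and $\psi_\vartheta$ tend to zero as $z\to0$. Thus
$|\psi_t|^2=|\psi_\vartheta|^2=4x\rho$, and $\psi$ is isometric by
\eqref{eq:metric}. Lemma~\ref{lem:metric} completes the case $n=2$.

For $n>2$, take the product with $\R^{n-2}$. This leaves the iterates
$L^j\psi$ with $j\geq1$ unchanged, preserves completeness, and multiplies the
volume bound by a polynomial in $r$.
\end{proof}

\end{document}
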